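\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cV}{\mathcal V}
\newcommand{\fA}{\mathfrak A}
\newcommand{\eps}{\varepsilon}
\newcommand{\va}{\varphi}

\begin{document}

\title{Exponential attractors for second order evolution equations with state-dependent delay:\\ arbitrary damping and arbitrary lag}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider damped second order evolution equations with a critical nonlinearity and state-dependent delays, among them von Karman and Berger plates and the cubic wave equation. We prove that they have a finite-dimensional global attractor and an exponential attractor whose dimension is finite in the phase space itself. The damping may be arbitrarily weak and the lag arbitrarily long. The delays need only be Lipschitz on the phase space. The semiflow may fail to be H\"older continuous in time even on the attractor, and we replace this usual requirement by an argument based on Freiman's theorem. Counterexamples show that neither of our two structural conditions on the nonlinearity can be omitted.
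\end{abstract}

\section{Introduction}

This paper concerns the long-time behavior of the equation
\begin{equation}\label{eq}
\ddot u(t)+k\dot u(t)+Au(t)+F(u(t))+M(u_t)=0,\qquad t>0,
\end{equation}
in a Hilbert space $H$. Here $k>0$, $A$ is a positive operator, $F$ is a nonlinear force, and $M$ depends on the history $u_t(\theta)=u(t+\theta)$, $\theta\in[-h,0]$. The guiding example is a plate on a foundation with retarded reaction,
\[
\partial_{tt}u+k\partial_tu+\Delta^2u+F(u)+a\,u(t-\tau(u_t),x)=0,\qquad x\in\Omega\subset\R^2,
\]
where $F$ is the von Karman or the Berger force. Both forces are \emph{critical}: they map the energy space into $L_2(\Omega)$, but not compactly.

Chueshov and Rezounenko \cite{CR} proved that \eqref{eq} generates a dynamical system on
\[
W=C([-h,0];D(A^{1/2}))\cap C^1([-h,0];H),
\]
and they constructed a finite-dimensional global attractor and a generalized exponential attractor. Their long-time theory has four restrictions.
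\begin{enumerate}
\item The lag is small compared with the damping, $h\le\beta k$.
\item If $F$ is critical, then $k$ is large.
\item The delay $\tau$ is Lipschitz in a norm weaker than that of $W$. This excludes delays which depend on the energy or on the velocity.
\item The dimension of the exponential attractor is finite only in a space larger than $W$.
\end{enumerate}
Their scheme was later applied to a suspension bridge model in \cite{WMS}.

More is known when the delay does not depend on the state. Chueshov, Lasiecka and Webster \cite{CLW} obtained a finite-dimensional global attractor, without large damping, for von Karman plates with a linear distributed delay. For plates with a non-conservative force and no delay, Howell, Lasiecka and Webster \cite{HLW} obtained such an attractor for every $k>0$. Their exponential attractors are more restricted. In the von Karman case they require large $k$ and measure the dimension in a weaker space. In the Berger case they need one of these two concessions.

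The weaker space appears because the passage from discrete to continuous time uses H\"older continuity of the semiflow in $t$; see \cite{EFNT,CL10,CS}. To what extent this hypothesis is needed for hyperbolic systems is left as an open question in \cite[Section 2]{HLW}, with reference to \cite[Remark 7.9.10]{CL10}.

Our main result (Theorems \ref{th:ga} and \ref{th:ea}) removes all four restrictions. Let $F$ satisfy the growth and coercivity conditions of \cite{CR}, and suppose that, up to subcritical terms, it is a gradient of class $C^1$. Let the delays be Lipschitz on bounded subsets of $W$. Then \emph{for all $k>0$ and $h>0$ the system has a compact global attractor and an exponential attractor, both of finite fractal dimension in $W$}. We also allow a critical non-conservative force with Lipschitz constant $\ell<k$, so that the large damping case of \cite{CR} is included. The threshold $\ell<k$ is sharp. For a gradient force which is merely Lipschitz the attractor is still compact, but its dimension can be infinite.

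Several steps of the proof adapt known ideas. Dissipativity comes from Halanay's inequality \cite{Hal}, and compactness from Khanmamedov's iterated limits \cite{Kh}. The quasi-stability method is due to Chueshov and Lasiecka \cite{CL08,CL10}. The use of a finite net in the attractor to establish quasi-stability is taken from \cite{GLW,CLW}; we need it on a whole absorbing set.

Two steps are, to our knowledge, new in this context. First, a delay which is only Lipschitz on $W$ is not a lower order term. We treat it as an unknown scalar control and use the fact that such a control acts on the state through a Hilbert--Schmidt operator (Lemma \ref{le:hs}). Second, we dispense with H\"older continuity in time. After a long time a trajectory has many almost periods. Averaging over them gives a nearby initial function whose frequencies lie in a generalized arithmetic progression of bounded rank, and the orbit of such a function is finite-dimensional (Lemmas \ref{le:kernel} and \ref{le:good}).

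Section \ref{s2} fixes the setting. Section \ref{s3} proves dissipativity and compactness, and Section \ref{s4} proves quasi-stability and a covering property. The main theorems are in Section \ref{s5}. Section \ref{s6} contains the applications and the counterexamples.

\section{Basic hypotheses and the dynamical system}\label{s2}

The space $H$ is real and separable, with norm $\|\cdot\|$ and inner product $(\cdot,\cdot)$.
\begin{itemize}
\item[\bf(A1)] \emph{$A$ is a positive self-adjoint operator in $H$ with compact inverse.}
\end{itemize}
We put $V=D(A^{1/2})$ and $\|u\|_V=\|A^{1/2}u\|$, and give $Y=V\times H$ the Hilbert product norm. Capital letters denote pairs: $U=(u;\dot u)$, $Z=(z;\dot z)$, $\Xi=(\xi;\dot\xi)$. For $\va\in W$ and a fixed $\delta\in(0,1/2]$ we write
\[
|\va|_W=\max_{\theta\in[-h,0]}\|(\va(\theta);\dot\va(\theta))\|_Y,\qquad
|\va|_\delta=\max_{\theta\in[-h,0]}\|A^{1/2-\delta}\va(\theta)\|.
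\]
By the Arzel\`a--Ascoli theorem, bounded subsets of $W$ are totally bounded for $|\cdot|_\delta$. The next two hypotheses are those of \cite{CR}.
\begin{itemize}
\item[\bf(F1)] \emph{$F:V\to H$ is Lipschitz on bounded sets.}
\item[\bf(F2)] \emph{$F=\Pi'+F^*$, where $F^*:V\to H$ is globally Lipschitz and $\Pi=\Pi_0+\Pi_1\in C^1(V)$. The functional $\Pi_0\ge0$ is bounded on bounded sets, and $|\Pi_1(u)|\le\eps(\|u\|_V^2+\Pi_0(u))+C_\eps$ for every $\eps>0$.}
\end{itemize}
We allow any finite number $m\ge0$ of delays.
\begin{itemize}
\item[\bf(M)] \emph{$M(\va)=\cG(\va,\tau(\va))$, where $\tau:W\to[0,h]^m$ is Lipschitz on bounded sets and $\cG:W\times[0,h]^m\to H$ satisfies $\|\cG(\va,a)\|\le M_0(1+|\va|_\delta)$ and}
\[
\|\cG(\va,a)-\cG(\psi,b)\|\le L_\varrho\big(|\va-\psi|_\delta+|a-b|\big)\quad\text{\emph{for} }|\va|_W,|\psi|_W\le\varrho .
\]
\end{itemize}

\begin{remark}\label{re:M}
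Let $G:H\to H$ be globally Lipschitz. Then
\[
\|G(\va(-a))-G(\psi(-b))\|\le C\big(|\va-\psi|_\delta+|\va|_W|a-b|\big).
\]
Hence $M(u_t)=G(u(t-\tau(u_t)))$ satisfies (M) whenever $\tau$ is Lipschitz on bounded subsets of $W$, and so do finite sums of such terms. This is the condition on $\tau$ used in \cite{CR} for well-posedness. For attractors, \cite{CR} requires $\tau$ to be Lipschitz with respect to $|\cdot|_\delta$. In that case (M) holds with $m=0$ and $\cG=M$.
\end{remark}

The operator $\cA(u;v)=(-v;Au+kv)$, with domain $D(A)\times V$, defines an exponentially stable contraction semigroup $e^{-t\cA}$ on $Y$. We set
\[
\cD[g](t)=\int_0^te^{-(t-s)\cA}(0;g(s))\,ds,\qquad\text{so that}\quad \|\cD[g](t)\|_Y\le\int_0^t\|g(s)\|\,ds .
\]
Solutions are always mild: $U(t)=e^{-t\cA}U(0)-\cD[F(u(\cdot))+M(u_\cdot)](t)$. By (M), the map $M$ is Lipschitz on bounded subsets of $W$ and grows at most linearly. The following result therefore applies.

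\begin{theorem}[{\cite[Theorem 2.4]{CR}}]
Assume (A1), (F1), (F2) and (M). For every $\va\in W$, equation \eqref{eq} has a unique solution $u\in C([-h,\infty);V)\cap C^1([-h,\infty);H)$ with $u_0=\va$. The maps $S_t\va=u_t$ form a semigroup of continuous operators on $W$. With $E=\frac12\|U\|_Y^2+\Pi_0(u)$ we have
\begin{equation}\label{energy}
\frac d{dt}\big(E+\Pi_1(u)\big)+k\|\dot u\|^2=-(F^*(u)+M(u_t),\dot u).
\end{equation}
\end{theorem}

On every bounded forward invariant set, Gronwall's lemma gives an $\omega>0$ such that
\begin{equation}\label{lip}
|S_t\va-S_t\psi|_W\le e^{\omega t}|\va-\psi|_W,\qquad t\ge0.
\end{equation}
We also record a form of the linear energy identity. Let $\ddot y+k\dot y+Ay+g=0$ with $g$ continuous in $H$. Put $p=\dot y+\frac k2y$ and $E_y=\frac12(\|p\|^2+\|y\|_V^2)$. Then $E_y$ is equivalent to $\|(y;\dot y)\|_Y^2$, and
\begin{equation}\label{lin}
\dot E_y+kE_y=\tfrac{k^2}4(y,p)-(g,p),\qquad \|y\|_V\|p\|\le E_y .
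\end{equation}

\section{Asymptotic properties: dissipativity and compactness}\label{s3}

We keep the coercivity assumption of \cite{CR}. After decreasing $\delta$, we may use the same $\delta$ here and in (M).
\begin{itemize}
\item[\bf(F3)] \emph{There are $c_1\in[0,1)$ and $c_2,C>0$ such that for all $u\in V$:}
\begin{itemize}
\item[(a)] $-(u,F(u))\le c_1\|u\|_V^2-c_2\Pi_0(u)+C$;
\item[(b)] $\|u\|^2\le\eps(\|u\|_V^2+\Pi_0(u))+C_\eps$ \emph{for every} $\eps>0$;
\item[(c)] $\|F^*(u)\|\le C(1+\|A^{1/2-\delta}u\|)$.
\end{itemize}
\end{itemize}

\begin{proposition}\label{pr:diss}
Assume (A1), (F1)--(F3) and (M), and let $k\ge k_0>0$, $h>0$. Then orbits of bounded sets are bounded, and some ball $\{|\va|_W\le R\}$ is absorbing. The radius $R$ depends only on $k_0$, $A$, $F$, $\delta$ and $M_0$.
\end{proposition}

\begin{proof}
The constants $a,c,C,C_0$ below depend only on the data just listed. Put $\gamma=k_0^2/(4k)\le k/4$ and, for $t\ge-h$,
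\[
\cV(t)=E+\Pi_1(u)+\gamma(u,\dot u)+\tfrac{\gamma k}2\|u\|^2+c .
\]
We have $\gamma|(u,\dot u)|\le\frac{\gamma k}2\|u\|^2+\frac18\|\dot u\|^2$. So by (F2) we can choose $c$ such that $\frac12E\le\cV\le C(1+E)$. For $t\ge0$, \eqref{eq} and \eqref{energy} give
\[
\dot\cV=-(k-\gamma)\|\dot u\|^2-(F^*+M,\dot u)-\gamma\big[\|u\|_V^2+(u,F(u))+(u,M)\big].
\]
We estimate $|(F^*+M,\dot u)|\le\frac k4\|\dot u\|^2+4\gamma k_0^{-2}\|F^*+M\|^2$ and use (F3)(a), (F3)(c) and (M). This gives
\[
\gamma^{-1}\dot\cV\le-2\|\dot u\|^2-(1-c_1)\|u\|_V^2-c_2\Pi_0(u)+C(1+|u_t|_\delta^2).
\]
Interpolation and (F3)(b) give $\|A^{1/2-\delta}u\|^2\le\eps E+C_\eps$ for every $\eps>0$. Hence, for some $a>0$,
\begin{equation}\label{hal}
\gamma^{-1}\dot\cV(t)\le-a\cV(t)+\tfrac a2\max_{[t-h,t]}\cV+C_0 .
\end{equation}
This is Halanay's inequality. Choose $\nu>0$ with $\nu<\gamma a(1-\frac12e^{\nu h})$ and put
\[
w(t)=2C_0/a+\big(1+\max_{[-h,0]}\cV\big)e^{-\nu t}.
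\]
Then $\cV<w$ on $[-h,0]$. At a first time of equality we would have $\dot\cV\ge\dot w$, whereas \eqref{hal} gives $\dot\cV<\dot w$ there. Thus $\cV<w$ for all $t$, and the claims follow.
\end{proof}

The set $\cB_0=\{\va:|S_t\va|_W\le R\text{ for all }t\ge0\}$ is bounded, forward invariant and absorbing. Let $V_R=\{u\in V:\|u\|_V\le R\}$. Our first structural condition restricts only the non-conservative part of $F$.
\begin{itemize}
\item[\bf(F4)] \emph{$F=\Phi'+F_1$, where $\Phi\in C^1(V)$, the map $\Phi':V\to H$ is Lipschitz on bounded sets, and for some $\ell<k$ and $C\ge0$}
\[
\|F_1(u)-F_1(v)\|\le\ell\|u-v\|_V+C\|u-v\|,\qquad u,v\in V_R .
\]
\end{itemize}
A gradient automatically has the weak continuity that we need.

\begin{lemma}\label{le:weak}
Let $\Phi$ be as in (F4).
\begin{itemize}
\item[(i)] If $u^n\in V_R$ and $u^n\to u$ in $H$, then $\Phi(u^n)\to\Phi(u)$ and $\Phi'(u^n)\rightharpoonup\Phi'(u)$ in $H$.
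\item[(ii)] If $t\mapsto u(t)\in V_R$ is Lipschitz in $H$, then $\Phi(u(t))$ is Lipschitz, and its derivative is $(\Phi'(u),\dot u)$ almost everywhere.
\end{itemize}
\end{lemma}

\begin{proof}
For $u,v\in V$ put $v_\theta=v+\theta(u-v)$. Then
\begin{equation}\label{mv}
\Phi(u)-\Phi(v)=\int_0^1(\Phi'(v_\theta),u-v)\,d\theta .
\end{equation}
So $\Phi$ is Lipschitz on $V_R$ for the norm of $H$. Let $u,v\in V_R$ and $w\in V$. Subtract \eqref{mv} from the same identity for $u+sw$ and $v+sw$, divide by $s$, and let $s\to0$. We obtain
\[
|(\Phi'(u)-\Phi'(v),w)|\le C\|w\|_V\|u-v\| .
\]
Since $\Phi'$ is bounded in $H$ on $V_R$, this proves (i). For (ii), apply \eqref{mv} to $u(t+s)$ and $u(t)$ at a point where $u$ is differentiable in $H$, and use (i).
\end{proof}

\begin{proposition}\label{pr:comp}
Under (A1), (F1)--(F4) and (M), the system $(S_t,W)$ has a compact global attractor $\fA$.
\end{proposition}

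\begin{proof}
A dissipative, asymptotically compact semigroup of continuous maps has a compact global attractor \cite[Chapter I]{Tem}. So it suffices to show that $S_{t_n}\va^n$ has a convergent subsequence when $\va^n\in\cB_0$ and $t_n\to\infty$.

Let $u^n$ be the solution with $u^n_{-t_n}=\va^n$. The functions $u^n$, $\dot u^n$ and $\ddot u^n$ are bounded in $V$, $H$ and $V'$, respectively. Along a subsequence, therefore, $u^n\to u$ in $H$ and $\dot u^n\to\dot u$ in $V'$, locally uniformly on $\R$. In particular $U^n(t)\rightharpoonup U(t)$ in $Y$ for every $t$.

Let $z=u^n-u^j$. By (M), the set $M(\cB_0)$ is precompact in $H$. Hence $(M(u^n_t)-M(u^j_t),\dot z)\to0$ locally uniformly as $n,j\to\infty$. With $\lambda=k-\ell>0$, \eqref{lin} and (F4) give
\[
\dot E_z+\lambda E_z\le-(\Phi'(u^n)-\Phi'(u^j),\dot z)+o(1),
\]
again locally uniformly. Fix $t\in\R$ and $T>0$, and put
\[
J_{nj}=\int_{t-T}^te^{\lambda(s-t)}(\Phi'(u^n),\dot u^j)\,ds,\qquad
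J=\int_{t-T}^te^{\lambda(s-t)}(\Phi'(u),\dot u)\,ds .
\]
Then
\[
E_z(t)\le Ce^{-\lambda T}+J_{nj}+J_{jn}-J_{nn}-J_{jj}+o(1),
\]
with $C$ independent of $T$. Lemma \ref{le:weak}(i) gives $\lim_n\lim_jJ_{nj}=\lim_n\lim_jJ_{jn}=J$. Lemma \ref{le:weak}(ii), an integration by parts and Lemma \ref{le:weak}(i) give $J_{nn}\to J$. Since $T$ is arbitrary,
\[
\limsup_n\,\limsup_j\,\|U^n(t)-U^j(t)\|_Y=0 .
\]
By weak lower semicontinuity of the norm, $U^n(t)\to U(t)$ strongly for every $t$. Finally, Duhamel's formula gives $\|Z(t+s)\|_Y\le\|Z(t)\|_Y+Cs$ for $s\ge0$. So the convergence is uniform on $[-h,0]$, and $u^n_0$ converges in $W$.
\end{proof}

\section{Asymptotic properties: quasi-stability}\label{s4}

A bounded operator $B:V\to H$ is called symmetric if $(Bu,v)=(u,Bv)$ for all $u,v\in V$. Our second structural condition is local.
\begin{itemize}
\item[\bf(F5)] \emph{Every $w\in V_R$ has a neighborhood $\mathcal O$ in $V$ for which there are a symmetric $B:V\to H$ and constants $\ell<k$, $C\ge0$ such that}
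\[
\|F(u)-F(v)-B(u-v)\|\le\ell\|u-v\|_V+C\|u-v\|,\qquad u,v\in\mathcal O\cap V_R .
\]
\end{itemize}

\begin{remark}\label{re:F}
Both (F4) and (F5) hold in each of the following cases.

(1) \emph{$F$ is subcritical}, that is, Lipschitz on bounded subsets of $V$ for a norm $\|A^{1/2-\eta}\cdot\|$ with $\eta>0$, and $k>0$ is arbitrary. Take $\Phi=0$ and $B=0$. By interpolation, $\ell$ can be made arbitrarily small.

(2) \emph{$k$ exceeds the Lipschitz constant of $F$ on $V_R$.} Again take $\Phi=0$ and $B=0$. This holds for all large $k$, because $R$ does not depend on $k\ge k_0$.

(3) \emph{$F=\Phi'+F_1$ with $F_1$ subcritical and $\Phi'\in C^1(V;H)$ Lipschitz on bounded sets}, and $k>0$ is arbitrary. Take $B=\Phi''(w)$ and use the mean value inequality.

Cases (1) and (2) are the two alternatives assumed in \cite{CR}.
\end{remark}

In the rest of this section (A1), (F1)--(F5) and (M) are in force. The next estimate separates the effect of $F$ from that of the delay.

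\begin{theorem}[Quasi-stability]\label{th:qs}
There are a forward invariant absorbing set $\cB$ with $\fA\subset\cB\subset\cB_0$ and constants $C_1,\lambda>0$ with the following property. Let $u^1,u^2$ be solutions starting in $\cB$, let $z=u^1-u^2$, and let $\xi$ be any solution of
\[
\ddot\xi+k\dot\xi+A\xi+M(u^1_t)-M(u^2_t)=0,\qquad t\ge0 .
\]
Then
\begin{equation}\label{qs}
\|Z(t)\|_Y\le C_1e^{-\lambda t}\|Z(0)\|_Y+C_1\max_{[0,t]}\big(\|z\|+\|\Xi\|_Y\big),\qquad t\ge0 .
\end{equation}
\end{theorem}

\begin{proof}
\emph{Step 1: the set $\cB$.} The set $K=\{\va(0):\va\in\fA\}\subset V_R$ is compact in $V$. Cover it by finitely many open neighborhoods $\mathcal O_j$ from (F5), with operators $B_j$ and common constants $\ell<k$ and $C$. Choose $r>0$ such that every $V$-ball of radius $r$ centered in $K$ lies in some $\mathcal O_j$. Let
\[
K'=\{w\in V_R:\operatorname{dist}_V(w,K)\le r/8\}.
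\]
Take a finite rank spectral projection $P$ of $A$ with $\|(1-P)w\|_V\le r/8$ on $K$. For $v,w\in K'$ we then have $\|v-w\|_V\le r/2+C_P\|v-w\|$. Put $\sigma=r/(4C_P)$. For each $w\in K'$ there is then an index $j(w)$ such that
\begin{equation}\label{net}
\{v\in K':\|v-w\|\le\sigma\}\subset\mathcal O_{j(w)} .
\end{equation}
We set $\cB=S_{t_0}\cB_0$, with $t_0$ so large that solutions starting in $\cB$ stay in $K'$.

\emph{Step 2: a slowly varying linearization.} Let $t_i=i\sigma/(2R)$. Put $B(t_i)=B_{j(u^1(t_i))}$ and interpolate linearly between the nodes. The operators $B(t)$ are symmetric. The norms of $B(t)$ and $\dot B(t)$, as maps from $V$ to $H$, are bounded independently of $u^1$ and $t$. We claim that
\begin{equation}\label{slow}
\|F(u^1)-F(u^2)-B(t)z\|\le\ell\|z\|_V+C\|z\|,\qquad t\ge0 .
\end{equation}
Let $t\in[t_i,t_{i+1}]$ and suppose that $\|z(t)\|\le\sigma/2$. Since $\|\dot u^1\|\le R$, both $u^1(t)$ and $u^2(t)$ are within $H$-distance $\sigma$ of $u^1(t_i)$ and of $u^1(t_{i+1})$. By \eqref{net}, inequality \eqref{slow} holds with $B(t_i)$ and with $B(t_{i+1})$ in place of $B(t)$. Hence it holds with their convex combination $B(t)$. If $\|z(t)\|>\sigma/2$, then \eqref{slow} holds with a larger $C$, because its left side is bounded.

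\emph{Step 3: the energy estimate.} Put $y=z-\xi$ and $\mu=\|z\|+\|\Xi\|_Y$. By \eqref{slow},
\[
\ddot y+k\dot y+Ay+B(t)y+q=0,\qquad \|q\|\le\ell\|y\|_V+C\mu,\qquad \|y\|\le C\mu .
\]
By symmetry, $(B(t)y,y)$ has derivative $2(By,\dot y)+(\dot By,y)$. Let $\Psi=E_y+\frac12(By,y)$. Then $|\Psi-E_y|\le C\mu E_y^{1/2}$, and \eqref{lin} gives
\[
\dot\Psi+k\Psi=\tfrac{k^2}4(y,p)-(q,p)+\tfrac12(\dot By,y)\le\ell E_y+C\mu E_y^{1/2}.
\]
With $\lambda=(k-\ell)/4$ it follows that
\[
\dot\Psi+2\lambda\Psi\le-2\lambda E_y+C\mu E_y^{1/2}\le C\mu^2 .
\]
We integrate and use $\frac12E_y-C\mu^2\le\Psi\le2E_y+C\mu^2$ to obtain \eqref{qs}.
\end{proof}

When $m\ge1$, the term $\Xi$ is not controlled by a lower order norm of $z$. The following lemma shows that it nevertheless takes only boundedly many values, up to a small relative error. It is important that the bound does not depend on $\Gamma$.

\begin{lemma}\label{le:hs}
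Given $T,L,\eta>0$ and $m\ge1$, there is a number $N_0$ with the following property. Let $\Gamma:[0,T]\times[0,h]^m\to H$ be continuous and $L$-Lipschitz in its second argument. Let $a^*\in C([0,T];[0,h]^m)$ and $\rho>0$. Then the set
\[
\big\{\cD[\Gamma(\cdot,a(\cdot))]:\ a\in C([0,T];[0,h]^m),\ \max|a-a^*|\le\rho\big\}
\]
is covered by $N_0$ subsets of $C([0,T];Y)$ of diameter at most $\eta\rho$.
\end{lemma}

\begin{proof}
Fix $\eps>0$ and an $\eps$-net $b_1,\dots,b_J$ in the unit ball of $\R^m$. Let $\pi$ be the nearest point projection onto $[0,h]^m$. Put
\[
g_j(s)=\rho^{-1}\big[\Gamma\big(s,\pi(a^*(s)+\rho b_j)\big)-\Gamma(s,a^*(s))\big],\qquad\text{so that }\|g_j(s)\|\le L .
\]
Given $a$, split $[0,T]$ into measurable sets $I_j$ on which $|a-a^*-\rho b_j|\le\eps\rho$. Put $g=\sum_j1_{I_j}g_j$. Then $\|g\|\le L$ and
\[
\|\Gamma(s,a(s))-\Gamma(s,a^*(s))-\rho g(s)\|\le L\eps\rho .
\]
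Let $s_1,\dots,s_n$ be the multiples of $\eps$ in $[0,T]$. For $t\in[s_i,s_i+\eps]$ we have
\[
\|\cD[g](t)-e^{-(t-s_i)\cA}\cD[g](s_i)\|_Y\le L\eps .
\]
Suppose that the vectors $(\cD[g](s_i))_{i\le n}\in Y^n$ associated with two functions $a$ are $\eps$-close. By the last two estimates, the corresponding elements of our set differ by at most $(1+2L+2LT)\eps\rho$. We choose $\eps$ so that this equals $\eta\rho$.

It remains to cover these vectors by boundedly many sets of diameter $\eps$. They lie in the image of the ball of radius $\sqrt T$ under the linear operator
\[
\mathcal K:L_2(0,T;\R^J)\to Y^n,\qquad \mathcal Kf=\Big(\cD\big[\textstyle\sum_jf_jg_j\big](s_i)\Big)_{i\le n}.
\]
This is an integral operator with Hilbert--Schmidt norm at most $c=L\sqrt{nJT}$. Its $q$-th singular value is therefore at most $c/\sqrt q$. So the image lies within $\eps/4$ of a ball of radius $c\sqrt T$ in a subspace of dimension at most $16c^2T/\eps^2$. The required bound follows.
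\end{proof}

\begin{proposition}\label{pr:cover}
There are $T\ge h+2$ and $N\ge2$ such that, for every set $D\subset\cB$ of diameter at most $\rho$, the set $S_TD$ is covered by $N$ sets of diameter at most $\rho/2$.
\end{proposition}

\begin{proof}
Fix $T\ge h+2$ with $C_1e^{-\lambda(T-h)}\le1/4$, and let $\eta>0$. By \eqref{lip}, any two solutions starting in $D$ satisfy $|u^1_t-u^2_t|_W\le e^{\omega T}\rho$ for $t\in[0,T]$. By the Arzel\`a--Ascoli theorem and scaling, we can split $D$ into a number of classes, independent of $D$ and $\rho$, in each of which
\[
\max_{t\in[0,T]}|u^1_t-u^2_t|_\delta\le\eta\rho .
\]
In each class fix a solution $u^*$ and put $\Gamma(s,a)=\cG(u^*_s,a)$. For every $u$ in the class, (M) gives
\[
\|M(u_s)-\Gamma(s,\tau(u_s))\|\le L_R\eta\rho,\qquad |\tau(u_s)-\tau(u^*_s)|\le C\rho .
\]
By Lemma \ref{le:hs}, the class splits into boundedly many subclasses in which the functions $\cD[\Gamma(\cdot,\tau(u_\cdot))]$ differ by at most $\eta\rho$. (For $m=0$ no second splitting is needed.)

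For two solutions in one subclass, $\Xi=-\cD[M(u^1_\cdot)-M(u^2_\cdot)]$ satisfies $\|\Xi\|_Y\le(1+2L_RT)\eta\rho$ on $[0,T]$. Now \eqref{qs} gives $|u^1_T-u^2_T|_W\le\rho/4+C\eta\rho$, with $C$ independent of $\eta$. We take $\eta=1/(4C)$.
\end{proof}

\section{Global and exponential attractors}\label{s5}

The sets $\cB_n=S_{nT}\cB$ are forward invariant and decrease with $n$. Iterating Proposition \ref{pr:cover}, we find that
\begin{equation}\label{cover}
\cB_n\text{ is covered by }N^n\text{ sets of diameter at most }2^{-n}\operatorname{diam}\cB .
\end{equation}

\begin{theorem}[Global attractor]\label{th:ga}
Let $k>0$ and $h>0$, and assume (A1), (F1)--(F4) and (M). Then $(S_t,W)$ has a compact global attractor $\fA$. If (F5) also holds, then:
\begin{itemize}
\item[(i)] $\fA$ has finite fractal dimension in $W$;
\item[(ii)] if $m=0$, or if $M$ maps bounded subsets of $W$ into bounded subsets of $V$, then $\|\ddot u\|+\|\dot u\|_V+\|Au\|$ is bounded on $\R$, uniformly over all full trajectories in $\fA$.
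\end{itemize}
\end{theorem}

\begin{proof}
Existence is Proposition \ref{pr:comp}. Since $\fA\subset\cB_n$ for all $n$, \eqref{cover} shows that its dimension is at most $\log_2N$.

For (ii), let $u$ be a full trajectory in $\fA$ and let $z=u(\cdot+\eps)-u$. Put
\[
\Xi^0(t)=-\int_{-\infty}^te^{-(t-s)\cA}(0;M(u_s))\,ds,\qquad \Xi=\Xi^0(\cdot+\eps)-\Xi^0 .
\]
We apply \eqref{qs} with the initial time tending to $-\infty$. Since $\|z\|\le R\eps$, we get
\[
\sup\|Z\|_Y\le C_1\big(R\eps+\sup\|\Xi\|_Y\big).
\]
If $m=0$, then by interpolation
\[
\sup\|\Xi\|_Y\le C\sup\|A^{1/2-\delta}z\|\le(2C_1)^{-1}\sup\|Z\|_Y+C\eps .
\]
In the other case $(0;M(u_s))$ is bounded in $D(\cA)$, and hence so is $\Xi^0$. Then $\Xi^0$ is Lipschitz in $Y$, and $\sup\|\Xi\|_Y\le C\eps$. In both cases $U$ is Lipschitz in $Y$ with a uniform constant. This bounds $\|\dot u\|_V$ and $\|\ddot u\|$, and \eqref{eq} then bounds $\|Au\|$.
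\end{proof}

\begin{theorem}[Exponential attractor]\label{th:ea}
Let $k>0$ and $h>0$, and assume (A1), (F1)--(F5) and (M). Then there are a compact set $\fA_{\exp}\subset W$ of finite fractal dimension in $W$ and a number $\gamma>0$ such that $S_t\fA_{\exp}\subset\fA_{\exp}$ for all $t\ge0$ and, for every bounded $D\subset W$,
\[
\sup_{\va\in D}\operatorname{dist}_W(S_t\va,\fA_{\exp})\le C_De^{-\gamma t},\qquad t\ge0 .
\]
\end{theorem}

It is known that \eqref{cover} yields a set with these properties which is invariant under $S_T$ only; see \cite{Pr,CS}. That set is built from the discrete orbits of finite nets in the sets $\cB_n$. We have no control of the dimension of the continuous orbits of these nets, so we first move each net point to a better one. We use the following theorem \cite{Fr,Ru}; see also \cite[Chapter 5]{TV}.

\medskip\noindent
\textbf{Freiman's theorem.} \emph{For every $K\ge1$ there are $r$ and $C$ such that every finite nonempty $\Lambda\subset\mathbb Z$ with $\#(\Lambda+\Lambda)\le K\,\#\Lambda$ lies in a set
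\[
\{a_0+n_1a_1+\dots+n_ra_r:\ n_l\in\mathbb Z,\ 0\le n_l<L_l\},
\]
where the $a_l$ and $L_l\ge1$ are integers and $L_1\cdots L_r\le C\,\#\Lambda$.}
\medskip

Let $\T$ be a circle with normalized Haar measure and characters $\chi_j$, $j\in\mathbb Z$. The next lemma is a variant of Bogolyubov's argument \cite[Chapter 4]{TV}. The use of the polynomial growth of the sumsets of a large spectrum follows \cite{Sa,NV}.

\begin{lemma}\label{le:kernel}
For every $d\ge1$ there are $\eps_0,r,C>0$ with the following property. Let $0<\eps\le\eps_0$, and let $Q\subset\T$ be a compact set of measure at least $\eps^d$. Then there is a real trigonometric polynomial $\kappa$ with $\|\kappa\|_{L_1}\le2$ such that:
\begin{itemize}
\item[(a)] for every continuous function $v$ from $\T$ to a Banach space,
\[
\|\kappa*v-v\|_\infty\le3\eps^{-1/2}\sup_{s,s'\in Q}\|v(\cdot+s)-v(\cdot+s')\|_\infty+\eps\|v\|_\infty ;
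\]
\item[(b)] for every $\eta\in(0,1]$, the set of translates of $\kappa$ is covered by at most $(C\eps^{-2d}/\eta)^r$ subsets of $C(\T)$ of diameter at most $\eta$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\nu=|Q|^{-2}\,1_Q*1_{-Q}$. This is an even probability density with $0\le\hat\nu\le1$. By Parseval's identity,
\begin{equation}\label{pars}
\sum_j\hat\nu(j)=|Q|^{-1}\le\eps^{-d}.
\end{equation}
Put $n=\lceil\eps^{-1/2}\rceil$ and let $f$ be the $(n+1)$-fold convolution power of $\nu$. Define
\[
\Sigma=\{j:\hat\nu(j)\ge1-\eps^{1/4}\},\qquad \kappa=\sum_{j\in\Sigma}\hat\nu(j)^{n+1}\chi_j .
\]
The set $\Sigma$ is finite and symmetric, and it contains $0$. For small $\eps$, \eqref{pars} gives
\[
\|f-\kappa\|_\infty\le\eps^{-d}\exp(-\eps^{-1/4})\le\eps .
\]
In particular $\|\kappa\|_{L_1}\le2$. The supremum in (a) bounds $\|\nu*v-v\|_\infty$. Moreover $\|f*v-v\|_\infty\le(n+1)\|\nu*v-v\|_\infty$ and $n+1\le3\eps^{-1/2}$. This proves (a).

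The function
\[
(1-\hat\nu(j))^{1/2}=2^{-1/2}\|1-\chi_j\|_{L_2(\nu)}
\]
is subadditive in $j$ and is at most $\eps^{1/8}$ on $\Sigma$. Let $\Sigma_0=\Sigma$, $\Sigma_{i+1}=\Sigma_i+\Sigma_i$ and $I=\lceil\frac19\log_2(1/\eps)\rceil$. For small $\eps$ we have $2^I\eps^{1/8}\le1/2$, so $\hat\nu\ge3/4$ on $\Sigma_I$. By \eqref{pars},
\[
\#\Sigma_I\le2\eps^{-d}\le2^{9(d+1)I}.
\]
Hence $\#\Sigma_{i+1}\le2^{9(d+1)}\#\Sigma_i$ for some $i<I$. We apply Freiman's theorem to $\Sigma_i$ and note that $0\in\Sigma\subset\Sigma_i\subset\Sigma_I$. We obtain integers $a_1,\dots,a_r$ such that each $j\in\Sigma$ equals $\sum_ln_la_l$ with $|n_l|\le C\eps^{-d}$. Here $r$ and $C$ depend only on $d$. Using \eqref{pars} again, we get
\[
\|\kappa(\cdot+s)-\kappa(\cdot+s')\|_\infty\le C\eps^{-2d}\sum_{l=1}^r|\chi_{a_l}(s)-\chi_{a_l}(s')| .
\]
Divide the unit circle into arcs of length at most $\eps^{2d}\eta/(Cr)$, and sort the points $s$ by the arcs which contain $\chi_{a_1}(s),\dots,\chi_{a_r}(s)$. This gives (b).
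\end{proof}

\begin{lemma}\label{le:good}
There are constants $n_0,d_1,C$ such that for every $n\ge n_0$ and $\va\in\cB_{n+1}$ one can find $\psi\in W$ with the following properties:
\begin{itemize}
\item[(a)] $|\psi-\va|_W\le C2^{-n/2}$;
\item[(b)] for every $\eta\in(0,1]$, the arc $\{S_s\psi:0\le s\le\eta\}$ is covered by at most $(2^n/\eta)^{d_1}$ sets of diameter at most $C\eta$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $\va=u_T$, where $u$ is a solution with $u_0\in\cB_n$. Put $\eps=2^{-n}$ and $T_*=T+3$. The continuous curve $s\mapsto u_s$, $s\in[0,\eps]$, lies in $\cB_n$, and the covering sets in \eqref{cover} may be taken closed. So there is a compact set $Q\subset[0,\eps]$ of Lebesgue measure at least $\eps N^{-n}$ such that $|u_s-u_{s'}|_W\le C\eps$ for $s,s'\in Q$. By \eqref{lip},
\[
\|U(t+s)-U(t+s')\|_Y\le C\eps,\qquad t\in[0,T_*],\quad s,s'\in Q .
\]
Fix $\vartheta\in C_0^\infty(1,T+2)$ equal to $1$ on $[2,T+1]$. Let $v$ be the $T_*$-periodic function which equals $\vartheta u$ on $[0,T_*]$. Then $v_T=\va$, because $T\ge h+2$. Since $|s-s'|\le\eps$, the translates of $(v;\dot v)$ by $s,s'\in Q$ differ by at most $C\eps$ in $Y$, uniformly in time. Furthermore $\ddot v+k\dot v+Av=g$ on $\R$, where $g$ is periodic and is given on $[0,T_*]$ by
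\[
g=-\vartheta\,\big(F(u)+M(u_t)\big)+2\dot\vartheta\dot u+(\ddot\vartheta+k\dot\vartheta)u .
\]
Thus $\|g\|\le C$.

For large $n$, Lemma \ref{le:kernel} applies to $Q$ on $\T=\R/T_*\mathbb Z$ with $d=2+\log_2N$. Put $\bar v=\kappa*v$ and $\psi=\bar v_T$. Lemma \ref{le:kernel}(a), applied to $(v;\dot v)$, proves (a). In particular, all the functions $\psi$ lie in one bounded subset of $W$, and their orbits are uniformly bounded.

The function $\bar v$ solves the linear equation with right side $\kappa*g$, and $\|\kappa*g\|\le2C$. The solution of \eqref{eq} starting at $\psi$ also solves the linear equation with a uniformly bounded right side. It coincides with $\bar v(T+\cdot)$ on $[-h,0]$. Duhamel's formula therefore gives
\[
|S_s\psi-\bar v_{T+s}|_W\le Cs,\qquad s\ge0 .
\]
On the other hand,
\[
|\bar v_{T+s}-\bar v_{T+s'}|_W\le C\|\kappa(\cdot+s)-\kappa(\cdot+s')\|_\infty .
\]
These two estimates and Lemma \ref{le:kernel}(b) prove (b).
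\end{proof}

\begin{proof}[Proof of Theorem \ref{th:ea}]
For $n\ge n_0$, choose a point of $\cB_{n+1}$ in each of its covering sets from \eqref{cover}, and replace it by the point $\psi$ given by Lemma \ref{le:good}. We get a set $X_n$ with at most $N^{n+1}$ elements, whose Hausdorff distance from $\cB_{n+1}$ is at most $C2^{-n/2}$. Let $\fA_{\exp}$ be the closure in $W$ of
\[
\bigcup_{n\ge n_0}\ \bigcup_{t\ge0}S_tX_n .
\]
This set is forward invariant. It attracts bounded sets exponentially, because $\cB$ is absorbing and $S_t\cB\subset\cB_{n+1}$ for $t\ge(n+1)T$.

We now estimate its covering numbers. Let $\cB^*$ be a bounded forward invariant set containing $\cB$ and all the $X_n$. Let $\omega$ be the constant in \eqref{lip} for $\cB^*$, and choose $n_1$ with $S_{n_1T}\cB^*\subset\cB$. For $j\ge1$ put
\[
t_j=(j+n_1)T,\qquad \eta_j=2^{-j}e^{-\omega t_j}.
\]
Fix $c\ge1$ such that $2^{-cj/2}\le\eta_j$ for all $j\ge1$. The points $S_t\psi$ with $\psi\in X_n$ fall into three groups.
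\begin{itemize}
\item If $t\ge t_j$, then $S_t\psi\in\cB_j$.
\item If $t\le t_j$ and $n\ge cj$, then by \eqref{lip} the point $S_t\psi$ lies within $Ce^{\omega t_j}2^{-n/2}\le C2^{-j}$ of $\cB_{n+1}\subset\cB_j$.
\item If $t\le t_j$ and $n<cj$, then $S_t\psi=S_{i\eta_j}S_s\psi$ with an integer $0\le i\le t_j/\eta_j$ and $s\in[0,\eta_j]$.
\end{itemize}
By \eqref{cover}, the first two groups are covered by $N^j$ sets of diameter $C2^{-j}$. By Lemma \ref{le:good}(b) and \eqref{lip}, the third group is covered by at most
\[
cj\,N^{cj+1}\,(1+t_j/\eta_j)\,(2^{cj}/\eta_j)^{d_1}
\]
sets of diameter $Ce^{\omega t_j}\eta_j=C2^{-j}$. This number grows at most exponentially in $j$. Hence $\fA_{\exp}$ has finite fractal dimension. Being closed and totally bounded, it is compact.
\end{proof}

\begin{remark}
Apart from dissipativity, the last proof uses only \eqref{cover}, \eqref{lip} and the boundedness of $F$ and $M$ on bounded sets. For semilinear equations of the form \eqref{eq}, the covering property \eqref{cover} thus implies the existence of an exponential attractor in continuous time, with no H\"older condition in $t$. The argument gives no useful numerical bound for its dimension.
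\end{remark}

\section{Examples}\label{s6}

\subsection{Plate models}

Let $\Omega\subset\R^2$ be a smooth bounded domain, $H=L_2(\Omega)$, and $A=\Delta^2$ with clamped boundary conditions, so that $V=H^2_0(\Omega)$. Let $p_0\in L_2(\Omega)$. The \emph{Berger force} is
\[
F(u)=(b-b_0\|\nabla u\|^2)\Delta u-p_0,\qquad b\in\R,\quad b_0>0 .
\]
The \emph{von Karman force} is $F(u)=-[u,v(u)+F_0]-p_0$. Here $F_0\in H^4(\Omega)$, the bracket is $[u,v]=u_{xx}v_{yy}+u_{yy}v_{xx}-2u_{xy}v_{xy}$, and $v(u)\in H_0^2(\Omega)$ solves $\Delta^2v=-[u,u]$.

Both forces are gradients and satisfy (F1)--(F3); see \cite[Section 6.1]{CR} and \cite{CL08,CL10}. Both are continuous polynomial maps from $V$ to $H$. In the von Karman case this follows from the estimate $\|v(u)\|_{W^{2,\infty}}\le C\|u\|_V^2$ of \cite{CL10}. So Remark \ref{re:F}(3) applies, and Theorems \ref{th:ga} and \ref{th:ea} hold for all $k,h>0$ with
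\[
M(u_t)=Lu(t)+\sum_{i=1}^ma_i\,u(t-\tau_i(u_t)).
\]
Here $a_i\in\R$, the operator $L:H^{2-\sigma}(\Omega)\to L_2(\Omega)$ is bounded for some $\sigma>0$, and the $\tau_i$ are Lipschitz on bounded subsets of $W$. One may take, for instance,
\[
\tau_i(u_t)=g_i\big(\|\partial_tu(t)\|^2+\|\Delta u(t)\|^2\big)
\]
with Lipschitz functions $g_i:\R\to[0,h]$. If $L=0$, the regularity statement in Theorem \ref{th:ga}(ii) applies as well.

For $m=0$ we recover the piston-theoretic plates of \cite{HLW}. The map $\va\mapsto(\va(0);\dot\va(0))$ then sends $\fA_{\exp}$ to an exponential attractor of finite dimension in $H_0^2(\Omega)\times L_2(\Omega)$, for both forces and every $k>0$.

\subsection{Wave model}

Let $\Omega\subset\R^3$ be smooth and bounded, let $A=-\Delta$ with the Dirichlet condition, and let $F(u)=f(u)$. Assume that
\begin{gather*}
|f(s)-f(s')|\le C(1+s^2+s'^2)|s-s'|,\\
\lim_{|s|\to\infty}\frac{f(s)}s=\infty,\qquad sf(s)\ge c\int_0^sf-C\quad\text{for some }c>0 .
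\end{gather*}
Then (F1)--(F4) hold with $F^*=F_1=0$. Condition (F5) holds with $B=0$, although $f$ need not be differentiable. Indeed, let $u,v$ lie within $V$-distance $r$ of $w$, and let $K>0$. H\"older's inequality and the embedding $V\subset L_6(\Omega)$ give
\[
\|f(u)-f(v)\|\le C\big(r^2+\|w1_{\{|w|>K\}}\|_{L_6}^2\big)\|u-v\|_V+C_K\|u-v\| .
\]
The first coefficient is less than $k$ when $r$ is small and $K$ is large. Both theorems therefore hold for every $k,h>0$ and every delay term from Remark \ref{re:M}.

\subsection{Counterexamples}

We work in $H=\ell_2(\mathbb N;\mathbb C)$, viewed as a real space, with $Ae_n=n^2e_n$ and any $k>0$. In this subsection $u_n$ denotes the $n$-th coordinate of $u$. Let $\Pi_0(u)=(\|u\|^2-2)_+^2$. Its gradient is subcritical and vanishes when $\|u\|^2\le2$. Conditions (F3)(a) and (F3)(b) hold for $\Pi_0'$ plus any bounded force. Recall that a global attractor contains every periodic orbit.

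\begin{example}[The threshold $\ell<k$ is sharp]
Let $\pi$ be the nearest point projection of $H$ onto its unit ball. Take $M=0$ and
\[
F(u)=\Pi_0'(u)-ik\,\pi(A^{1/2}u).
\]
Then (F1)--(F3) hold, and the inequalities in (F4) and (F5) hold with $\ell=k$. Each function $n^{-1}e^{int}e_n$ is a periodic solution. Different ones stay at distance $\sqrt2$ in $V$, so there is no compact global attractor.
\end{example}

\begin{example}[Condition (F5) cannot be omitted]
Take $\beta\in C_0^\infty(\mathbb C;\mathbb C)$ with $\beta(\zeta)=\zeta^2$ for $|\zeta|\le2$, and a real $\vartheta\in C_0^\infty(1/2,2)$ with $\vartheta(1)=1$. Put $p_n(\zeta)=\vartheta(|\zeta|)(\bar\zeta/|\zeta|)^{2n}$ and
\[
\Pi_1(u)=\frac k2\sum_{n\ge2}n4^{-n}\operatorname{Re}\big(i\,p_n(u_1)\beta(2^nu_n)\big).
\]
Let $f_n$ be the coordinates of $\Pi_1'$. Derivatives of $p_n$ of order $j\le2$ are $O(n^j)$. Hence $f_1$ is bounded and Lipschitz on $H$, and for $n\ge2$
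\[
|f_n|\le Cn2^{-n},\qquad |f_n(u)-f_n(v)|\le Cn|u_n-v_n|+Cn^22^{-n}|u_1-v_1| .
\]
Thus $\Pi_1$ is bounded, and $\Pi_1':V\to H$ is bounded and Lipschitz. Take $h=2\pi$, $F=\Pi_0'+\Pi_1'$ and
\[
M(\va)=G(\va(-2\pi)),\qquad G(u)=-(f_1(u)+iku_1)e_1 .
\]
Conditions (F1)--(F4) and (M) hold, with $F^*=F_1=0$ and $m=0$. So there is a compact global attractor. For real numbers $a_n$ with $|a_n|\le2^{-n}$, consider
\[
u(t)=e^{it}e_1+\sum_{n\ge2}a_ne^{int}e_n .
\]
Here $\|u\|^2<2$, and for $n\ge2$ we have $f_n(u)=-ikna_ne^{int}=-k\dot u_n$. The equation for the first coordinate reduces to $\ddot u_1+k\dot u_1+u_1-iku_1=0$, which is satisfied. So all these functions are periodic solutions. The attractor contains a Hilbert cube and has infinite dimension.
\end{example}

\begin{example}[H\"older continuity in time can fail]
Let $h=2$ and $m=2$, and identify $[0,2]^2$ with a square in $\mathbb C$. Put $n_j=2^{j^2}$ and
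\[
X=\{\zeta e_{n_j}:\ |\zeta|=4^{-j},\ j\ge1\}.
\]
The map $\zeta e_{n_j}\mapsto1+i+\zeta$ is bi-Lipschitz on $X$. By Kirszbraun's extension theorem there are Lipschitz maps $\iota:H\to[0,2]^2$ and $\Gamma:[0,2]^2\to H$ such that $\Gamma\circ\iota$ is the identity on $X$. Take
\[
F=\Pi_0',\qquad \tau(\va)=\iota(\dot\va(0)),\qquad \cG(\va,a)=-k\Gamma(a).
\]
All hypotheses of Theorem \ref{th:ea} hold. The periodic solutions $u(t)=4^{-j}n_j^{-1}e^{in_jt}e_{n_j}$ lie in $\fA$, and each moves a distance at least $2\cdot4^{-j}$ in time $\pi/n_j$. Hence the semiflow satisfies no H\"older estimate in time on $\fA$. Moreover $\|Au\|=4^{-j}n_j\to\infty$, so the additional hypothesis in Theorem \ref{th:ga}(ii) cannot be dropped.
\end{example}

\end{document}
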